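\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathsf d}
\newcommand{\1}{\mathbf 1}
\newcommand{\id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
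\newtheorem{hypothesis}{Hypothesis}

\begin{document}

\title[The density dichotomy for Volterra equations]{Rough Volterra equations: the density dichotomy and the arithmetic of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the solution of a stochastic Volterra equation with kernel $(t-u)^{-\al}$, $0<\al<1/2$, and real analytic coefficients has a density. If $\al$ is irrational, the only obstruction is linear: at every time the law is absolutely continuous on its affine hull, however degenerate the noise. A density thus exists if and only if the covariance matrix is invertible. We prove this for Brownian noise, and prove the statement on the affine hull for fractional noise in the Young regime. For every rational $\al$ the statement is false. For Brownian equations without drift it is true for all $\al$, and the density is smooth.
\end{abstract}

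\maketitle

\section{Introduction}

We are concerned with the law of the solution to
\begin{equation}\label{eq}
y_t=a+\sum_{i=0}^n\int_0^t(t-u)^{-\al}\si_i(y_u)\,dx^i_u,\qquad 0<\al<1/2 .
\end{equation}
Here $a\in\R^d$, the $\si_i$ are vector fields, and $x^0_t=t$, so that $\si_0$ is the drift. Unless stated otherwise, $(x^1,\dots,x^n)$ is a Brownian motion $B$ and the integrals are It\^o integrals. Then $y$ is as rough as a fractional Brownian motion of index $H=1/2-\al$.

The It\^o theory of \eqref{eq} can be found in \cite{CD,Zh}. Deya and Tindel \cite{DT} gave a pathwise theory, for singular kernels in the Young regime and for smooth kernels in the rough regime. Singular kernels and rough signals were later combined in \cite{BFG,HT,PT}. For equations without memory, the next basic question has a classical answer. H\"ormander's bracket condition \cite{Ho,No} yields a smooth density, and it is necessary when the coefficients are analytic \cite{IK,SJ}. Its extension to Gaussian rough signals \cite{BH,CF,CHLT} is one of the main applications of rough path theory.

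For Volterra equations, the density results known to us assume a nondegenerate diffusion matrix: see \cite{BMN} for fractional noise and \cite{Fr,FGW} for singular kernels. Bracket conditions have been found for delay equations \cite{CE} and for path-dependent equations \cite{ORS}. Chhaibi and Ekren \cite{CE} observed in particular that memory can produce directions which are not Lie brackets. The solutions in these two works are semimartingales, whereas \eqref{eq} has neither a chain rule nor an invertible Jacobian flow.

We show that the answer for \eqref{eq} is of a different nature. Let the coefficients be real analytic with bounded derivatives (for Brownian noise in (i) and (ii), triangular systems of polynomial growth are allowed too). There are three cases.

\smallskip
\noindent{\it (i) The irrational case.} If $\al\notin\mathbb Q$, then for every $T>0$ the law of $y_T$ is absolutely continuous with respect to Lebesgue measure on the affine hull of its support (Theorem~\ref{main}). Exactly as for a Gaussian vector,
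\[
y_T\text{ has a density}\quad\Longleftrightarrow\quad \det\operatorname{Cov}(y_T)\ne0 .
\]
No nondegeneracy is assumed, and the noise may be spread by the drift alone. When $a$ is an equilibrium of the drift, the hull is read off the Taylor coefficients at $a$ (Corollary~\ref{equil}). Absolute continuity on the hull also holds in the singular Young setting of \cite{DT} (Corollary~\ref{young}).

\smallskip
\noindent{\it (ii) The rational case.} For every rational $\al$, statement (i) fails for a system with quadratic drift and one additive noise (Theorem~\ref{rational}). The dichotomy therefore holds for all systems if and only if $H$ is irrational.

\smallskip
\noindent{\it (iii) The driftless case.} If $\si_0=0$, then for every $\al$ the law of $y_T$ has a density in the Schwartz class on its affine hull (Corollary~\ref{driftless}). This follows from a criterion for smooth coefficients which, like Malliavin's, involves the starting point only (Theorem~\ref{smooth}).

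\smallskip
We do not prove smoothness in the generality of (i), and we do not treat fractional noise outside the Young regime.

Two examples show that the bracket condition is neither necessary nor sufficient here. Take $n=1$, $\si_0=0$, $\si_1(z)=(z_1,2z_2,\dots,dz_d)$ and $a=(1,\dots,1)$. For $\al=0$ the variable $y_T$ lies on a curve, while for $\al>0$ it has a smooth density on $\R^d$ by (iii). Next take $d=n=2$, $a=0$ and $\si_0(z)=(1,z_1)$. The solution without noise runs along the parabola $z_2=kz_1^2$, where $k=\Gamma(2-\al)^2/\Gamma(3-2\al)\neq1/2$. Put $\si_i(z)=(z_2-kz_1^2)(1+|z|^2)^{-1}e_i$. Since $\si_0$ has finite order of contact with the parabola, the parabolic H\"ormander condition holds everywhere. Yet $y$ is deterministic.

\smallskip
The proof of (i) has two parts. We first drive \eqref{eq} by smooth signals and compute the curvature of the reachable set, using perturbations $e^{z(t-T)}$ and $e^{z'(t-T)}$. Every term of the second variation contains a factor $(z+z')^{-j(1-\al)-l}$ with integers $j\ge1$ and $l\ge0$, whereas the curvature term contains none. For irrational $\al$, monodromy around $z+z'=0$ separates them, and the reachable set is flat. We then show that a polynomial identity holds for the It\^o solution if and only if it holds for all smooth signals. This is false for $\al=0$. It plays the part of a support theorem \cite{HS,SV} and involves no renormalization. For (iii), information at time $0$ has to be carried to time $T$. We replace the inverse Jacobian by a quantitative unique continuation estimate for the adjoint equation.

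Section~\ref{sec2} collects the tools. Section~\ref{sec3} treats smooth and Young signals and contains the counterexample. Section~\ref{sec4} treats Brownian noise, and Section~\ref{sec5} deals with smoothness. Three technical lemmas are proved in the Appendix.

\smallskip
We write $K(t)=t^{-\al}\1_{t>0}$, $\be=1-\al$ and $\ka=\min(\al,H)/2$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. Estimates in this norm are meant for all $q\in[2,\infty)$, with constants depending on $q$ unless stated otherwise. The Malliavin derivative is $D$, and $D_h$ is the derivative along the shift $B\mapsto B+\theta\int_0^\cdot h$. Rescaling time multiplies the $\si_i$ by positive constants, so we take $T=1$ in the proofs.

\section{Linearization and trees}\label{sec2}

We work in a class of equations which is stable under adjoining variational equations.

\begin{hypothesis}\label{hyp}
The $\si_i$ are smooth, and all their derivatives have at most polynomial growth. There is a splitting $\R^d=\R^{d_1}\times\dots\times\R^{d_r}$ such that the $j$th block of each $\si_i$ depends only on the first $j$ blocks of variables, and has a bounded derivative with respect to the $j$th.
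\end{hypothesis}

Under this hypothesis the It\^o equation has a unique continuous solution. It has moments of all orders, satisfies $\|y_t-y_s\|_q\lesssim|t-s|^H$, and $y_1\in\mathbb D^\infty$. If $dB$ is replaced by $\la\,dB+\sum_l\theta_lh_l\,dt$ with bounded $h_l$, the solution has a version which is smooth in $(\la,\theta)$. Its derivatives are jointly continuous and solve the differentiated equations. These facts follow, block by block, from the usual Burkholder, Gronwall and Kolmogorov arguments; see \cite{CD,Zh}.

\subsection{The linearized equation}
Set $dA=\sum_{i=0}^nD\si_i(y)\,dx^i$. For a progressive vector or matrix valued $f$, let $Z[f]$ solve
\[
Z_t=f_t+\int_0^tK(t-u)\,dA_u\,Z_u,
\]
and put $J(s)=Z_1[K(\cdot-s)\id]$. A Beta integral gives, for $w\ge0$ and $0\le\ga<1/2$,
\begin{equation}\label{weight}
\Big(\int_s^tK(t-u)^2(w+u-s)^{-2\ga}du\Big)^{1/2}\lesssim(t-s)^H(w+t-s)^{-\ga},
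\end{equation}
because $w+u-s\ge(u-s)(w+t-s)/(t-s)$.

\begin{lemma}\label{linear}
We have
\begin{equation}\label{lin}
\|Z_t[f]-f_t\|_q^2\lesssim\int_0^tK(t-u)^2\|f_u\|_{2q}^2\,du .
\end{equation}
Moreover $\|J(s)\|_q\lesssim(1-s)^{-\al}$, and $(1-s)^{1/2}J(s)$ has a $\ka/2$-H\"older version on $[0,1]$ whose norm has all moments. If $\psi$ is progressive and $\int_0^1(1-s)^{-\al}\|\psi_s\|_q\,ds<\infty$, then
\begin{equation}\label{duhamel}
Z_1[K*\psi]=\int_0^1J(s)\psi_s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For one block, use Burkholder's inequality and the fact that the resolvent of $CK^2$ is $O(K^2)$ on $[0,1]$. For several blocks, iterate with H\"older's inequality. This gives \eqref{lin}, and \eqref{weight} gives the bound on $J$. For $s<s'$,
\[
|K(t-s)-K(t-s')|\lesssim(s'-s)^\ka\big((t-s)_+^{-\al-\ka}+(t-s')_+^{-\al-\ka}\big).
\]
Hence $\|J(s)-J(s')\|_q\lesssim(s'-s)^\ka(1-s')^{-1/2}$, and Kolmogorov's criterion applies. By \eqref{lin}, $Z_1$ commutes with Bochner integrals. By uniqueness, it commutes with right multiplication by an $\cf_s$-measurable factor when the forcing vanishes up to time $s$. This proves \eqref{duhamel}.
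\end{proof}

\subsection{Trees}
Fix $k\ge1$ and indices $i_1,\dots,i_k\in\{1,\dots,n\}$; the drift is excluded. Let $\tau$ be a rooted tree on $\{1,\dots,k\}$, with root $l$ and subtrees $\tau_1,\dots,\tau_m$ attached to the root. Its elementary differential, as in \cite{Gu}, and its kernel are
\[
V_\tau=D^m\si_{i_l}(V_{\tau_1},\dots,V_{\tau_m}),\qquad
K_\tau(u)=\prod_{j\ne l}K(u_{\mathrm{parent}(j)}-u_j).
\]
Let $\cv(z)$ be the span of the $V_\tau(z)$, over all $k$, indices and trees. By Leibniz' rule, $D^mV_\tau(V_{\tau_1},\dots,V_{\tau_m})$ is always a sum of elementary differentials. For functions $\eta_1,\dots,\eta_k$ supported in $[0,1]$ and bounded by $1$, set
\[
\Theta_\eta(z)=\sum_\tau V_\tau(z)\int_{[0,1]^k}K_\tau(u)\prod_l\eta_l(u_l)\,du ,
\]
where $\tau$ runs over the rooted trees on $\{1,\dots,k\}$.

\begin{lemma}\label{indep}
Each $V_\tau$ is a finite linear combination, with constant coefficients, of fields $\Theta_\eta$.
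\end{lemma}

\begin{proof}
Tensor products separate the elements of $L^1$, so it is enough to show that the $K_\tau$ are linearly independent. Fix $\tau$ and an ordering of $u_1,\dots,u_k$ for which $K_\tau\ne0$. On the corresponding simplex, each $K_{\tau'}$ is either zero or the product of $|u_j-u_{j'}|^{-\al}$ over the edges of $\tau'$. The nonzero ones have distinct edge sets. On a generic line through the simplex, the differences $u_j-u_{j'}$ are affine functions with distinct zeros. Analytic continuation around the zero of $u_j-u_{j'}$ multiplies $K_{\tau'}$ by $e^{-2\pi\ii\al}\ne1$ if $\{j,j'\}$ is an edge, and fixes it otherwise. The nonzero $K_{\tau'}$ are thus joint eigenvectors with distinct systems of eigenvalues.
\end{proof}

The fields $\Theta_\eta$ describe the response to a perturbation of the noise in a short window.

\begin{lemma}\label{window}
Let $0<w\le1-s$ and $h_l(u)=w^{-1/2}\eta_l((u-s)/w)\,e_{i_l}$. Uniformly in $s$, $w$ and $\eta$,
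\[
\big\|w^{-kH-\al}D_{h_1}\cdots D_{h_k}y_1-J(s)\Theta_\eta(y_s)\big\|_q\lesssim w^\ka(1-s)^{-1/2}.
\]
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\subsection{Two standard Gaussian facts}

\begin{lemma}\label{gauss}
Let $x$ be a Brownian or fractional Brownian motion.

{\rm(a)} Suppose that $\theta\mapsto G(x+\theta e)$ has a real analytic version for every $e$ in an orthonormal basis of the Cameron--Martin space. Then $\bp(G=0)\in\{0,1\}$.

{\rm(b)} Let $F$ take values in $\R^r$, and let $e_1,\dots,e_r$ be Cameron--Martin paths. Suppose that $\theta\mapsto F(x+\sum\theta_je_j)$ has a smooth version whose Jacobian at $0$ is almost surely nonzero. Then $F$ has a density.
\end{lemma}

\begin{proof}
Condition on the part of $x$ orthogonal to the given directions. In (a), $G$ becomes an analytic function of one Gaussian coordinate, so $\1_{G=0}$ does not depend on that coordinate. Kolmogorov's zero--one law concludes. In (b), $F$ becomes a smooth map of $\R^r$ whose Jacobian is nonzero almost everywhere.
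\end{proof}

\section{The smooth and Young cases}\label{sec3}

\subsection{Irrational exponents}
For $h\in C([0,T];\R^n)$, let $y^h$ solve \eqref{eq} with $dx^i=h^i\,dt$ for $i\ge1$. Let $\ca_T$ be the affine hull of the points $y^h_T$.

\begin{theorem}\label{flat}
Let $\al$ be irrational, and let the $\si_i$ be real analytic and satisfy Hypothesis~\ref{hyp}. For every $T>0$, the differential of $h\mapsto y^h_T$ has rank $\dim\ca_T$ at some $h$.
\end{theorem}

\begin{proof}
{\it Step 1: Reduction to a curvature.} The map $\Phi(h)=y_1^h$ is real analytic, by the implicit function theorem in $C([0,1])$. If $h$ is a polynomial, then $t\mapsto y^h_t$ is analytic on $(0,\infty)$. Indeed, $Y=y^h_{t\,\cdot}$ solves
\[
Y=a+t^\be K*\Big(\si_0(Y)+\sum_{i\ge1}\si_i(Y)h^i(t\,\cdot)\Big)\quad\text{on }[0,1],
\]
an equation which depends analytically on $t>0$.

Let $r$ be the maximal rank of $D\Phi$. Apply the constant rank theorem near a point where it is attained. After ordering the coordinates, we get an open set $\mathcal U$ on which $\Phi=(\Phi_1,\Phi_2)$, where $\Phi_1$ is a submersion onto a ball of $\R^r$ and $\Phi_2=g(\Phi_1)$ with $g$ smooth. Hence
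\begin{equation}\label{curv}
D^2g(D\Phi_1k,D\Phi_1k')=D^2\Phi_2(k,k')-Dg\,D^2\Phi_1(k,k').
\end{equation}
We shall show that $D^2g(\Phi_1(h))=0$ for every polynomial $h\in\mathcal U$. By density, $g$ is then affine. By analyticity, $\Phi_2=g(\Phi_1)$ holds for all $h$, so that $\dim\ca_1=r$.

\smallskip
\noindent{\it Step 2: Exponential perturbations.} Fix a polynomial $h\in\mathcal U$. Write $y=y^h$, $h^0=1$ and $A(t)=\sum_{i\ge0}D\si_i(y_t)h_t^i$. Let $\chi$ be smooth, zero on $[0,1/3]$ and equal to $1$ near $1$. For a smooth $f$ which vanishes on $(-\infty,1/3]$, we have $K*(e^{z\cdot}f)=e^{z\cdot}K_zf$, where
\[
K_zf(t)=\int_0^\infty u^{-\al}e^{-zu}f(t-u)\,du\sim\sum_{l\ge0}\frac{(-1)^l\Gamma(\be+l)}{l!}z^{-\be-l}f^{(l)}(t),\qquad z\to+\infty .
\]
The expansion holds in every $C^m([0,1])$, and $K_z$ has norm $O(z^{-\be})$ on such functions.

Take $k=\chi(t)e^{z(t-1)}e_i$. The first variation of $y$ is $e^{z(t-1)}U^i_z(t)$, with
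\[
U^i_z=\sum_{j\ge0}(K_zA)^jK_z\big(\chi\si_i(y)\big)\sim\sum_{\mu\in\cm}z^{-\mu}v^i_\mu,
\qquad \cm=\{j\be+l:\ j\ge1,\ l\ge0\}.
\]
Take also $k'=\chi(t)e^{z'(t-1)}e_{i'}$. The second variation is $e^{(z+z')(t-1)}$ times
\[
\sum_{j\ge0}(K_{z+z'}A)^jK_{z+z'}\Big(\sum_{l=0}^nh^lD^2\si_l(y)(U^i_z,U^{i'}_{z'})+\chi D\si_i(y)U^{i'}_{z'}+\chi D\si_{i'}(y)U_z^i\Big).
\]
So $D^2\Phi(k,k')$ has an asymptotic expansion in the monomials $(z+z')^{-\nu}z^{-\mu}z'^{-\mu'}$, with $\nu\in\cm$ and $\mu,\mu'\in\cm\cup\{0\}$.

Put $z'=\xi z$ with $\xi>0$ fixed, and identify the coefficient of $z^{-\la}$ in \eqref{curv}. Denote by $\bar v^i_\mu$ the first $r$ coordinates of $v^i_\mu(1)$. We obtain an identity between finite sums,
\[
\sum_{\mu+\mu'=\la}\xi^{-\mu'}D^2g(\bar v^i_\mu,\bar v^{i'}_{\mu'})=\sum_{\nu+\mu+\mu'=\la}(1+\xi)^{-\nu}\xi^{-\mu'}c_{\nu,\mu,\mu'},\qquad\xi>0 .
\]
Continue it analytically around a small circle centered at $\xi=-1$. The left side is unchanged. Each term on the right is multiplied by $e^{-2\pi\ii\nu}$, which differs from $1$ because $\be$ is irrational. Eigenspaces for distinct eigenvalues are independent, so the left side vanishes. Therefore $D^2g(\bar v^i_\mu,\bar v^{i'}_{\mu'})=0$ for all $i,i',\mu,\mu'$.

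\smallskip
\noindent{\it Step 3: The vectors $v^i_\mu(1)$ span the range of $D\Phi(h)$.} Iterating the linearized equation gives
\[
D\Phi(h)k=\sum_{j\ge1}\sum_{i\ge1}\int_0^1(1-s)^{j\be-1}J_j(s)\si_i(y_s)k^i_s\,ds,
\]
where $J_1=\id$ and, with $r_0=0$ and $r_j=1$,
\[
J_j(s)=\int_{0<r_1<\dots<r_{j-1}<1}\prod_{l=1}^j(r_l-r_{l-1})^{-\al}A(s+r_{j-1}(1-s))\cdots A(s+r_1(1-s))\,dr .
\]
The $J_j$ are analytic on $(0,1]$ and bounded by $C^j/\Gamma(j\be)$. Let a linear form $\psi$ annihilate all the $v^i_\mu(1)$. The exponents $j\be+l$ are pairwise distinct. By Watson's lemma, each function $\psi J_j(s)\si_i(y_s)$ therefore vanishes to infinite order at $s=1$. Being analytic, it vanishes on $(0,1]$, and $\psi D\Phi(h)=0$.

Thus the $\bar v^i_\mu$ span $\R^r$, and Step 2 gives $D^2g(\Phi_1(h))=0$.
\end{proof}

\begin{corollary}\label{equil}
Assume in addition that $\si_0(a)=0$. Let $\cw$ be the smallest subspace such that $D^m\si_i(a)(\cw,\dots,\cw)\subset\cw$ for all $m\ge0$ and $0\le i\le n$. Then $\ca_T=a+\cw$ for every $T>0$.
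\end{corollary}

\begin{proof}
By analyticity $\si_i(a+\cw)\subset\cw$, whence $\ca_t\subset a+\cw$. Since $a$ is an equilibrium, controls may be delayed, so $\ca_t$ increases with $t$. An affine function which vanishes on $\ca_t$ thus vanishes at $y^h_s$ for $s\le t$, and then for all $s$ if $h$ is a polynomial. Hence $\ca_t=a+V$ with $V$ independent of $t$.

Convolution with $K$ is injective, so $\si_0(y^h_t)+\sum_{i\ge1}\si_i(y_t^h)h^i_t\in V$. The value $h_t$ can be changed at will with an arbitrarily small effect on $y_t^h$, so each $\si_i(y^h_t)$ lies in $V$. By Theorem~\ref{flat}, the points $y^h_t$ fill an open subset of $a+V$. Therefore $\si_i(a+V)\subset V$, and $\cw\subset V$.
\end{proof}

We recall from \cite[Theorem 4.6]{DT} that if $x$ is $\ga$-H\"older with $\ga-\al>1/2$, and the coefficients are smooth and bounded with their derivatives, then \eqref{eq} has a unique global Young solution in $C^\rho$ for $1-(\ga-\al)<\rho<\ga-\al$.

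\begin{corollary}\label{young}
Let $\al$ be irrational, and let the $\si_i$ be real analytic and bounded with all their derivatives. Let the noise be a fractional Brownian motion of Hurst index larger than $1/2+\al$. For every $T>0$, the law of $y_T$ is carried by $\ca_T$ and is absolutely continuous on it.
\end{corollary}

\begin{proof}
Take $\ga$ between $1/2+\al$ and the Hurst index, and let $X$ be the closure in $C^\ga$ of the smooth paths starting at $0$. The noise has full support in $X$, and these smooth paths belong to its Cameron--Martin space.

For $\rho<\rho'<\ga-\al$, the bilinear map $(f,x)\mapsto K*(f\,dx)$ is bounded from $C^\rho\times C^\ga$ to $C^{\rho'}$. The linearization of \eqref{eq} is therefore the identity minus a compact operator on $C^\rho$. It is injective: if an element of its kernel vanishes on $[0,s]$, its norm on $[0,s+w]$ is at most $Cw^{\rho'-\rho}$ times itself. By the implicit function theorem, $y_1$ is a real analytic function on $X$.

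By continuity $y_1\in\ca_1$. Theorem~\ref{flat} provides smooth directions $e_1,\dots,e_r$, with $r=\dim\ca_1$, along which the Jacobian of $y_1:X\to\ca_1$ is not identically zero. It is nonzero with positive probability, and Lemma~\ref{gauss} concludes.
\end{proof}

\subsection{Rational exponents}

\begin{theorem}\label{rational}
Let $\al\in(0,1/2)$ be rational. There is a system satisfying Hypothesis~\ref{hyp}, with $n=1$, $\si_1$ constant, $\si_0$ quadratic and $\si_0(a)=0$, which has two coordinates $u,v$ such that $u_T$ is a nondegenerate Gaussian variable and $v_T=u_T^2$, for all $T>0$. In particular, the law of $y_T$ is never absolutely continuous on its affine hull.
\end{theorem}

\begin{proof}
Write $\be=p/q$. The $q$th power of the operator $\Gamma(\be)^{-1}K*$ is the $p$-fold integral from $0$, which we call $I$. Consider
\[
\prod_{\zeta^p=1}\big(w-(X+\zeta Y)^p\big).
\]
This real polynomial is unchanged when $X$ or $Y$ is multiplied by a $p$th root of unity. It is thus a homogeneous polynomial of degree $p$ in $(X^p,Y^p,w)$. It is monic in $w$ and vanishes at $w=(X+Y)^p$. Consequently
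\[
(X+Y)^{p^2}=\sum_{1\le j+l\le p}c_{jl}X^{pj}Y^{pl}(X+Y)^{p(p-j-l)} .
\]
Let $X$ and $Y$ act as derivatives on the two factors of $I^p\xi\cdot I^p\xi$, where $\xi$ is continuous, and integrate $p^2$ times. This gives
\begin{equation}\label{hidden}
(I^p\xi)^2=\sum_{1\le j+l\le p}c_{jl}\,I^{j+l}\big(I^{p-j}\xi\cdot I^{p-l}\xi\big).
\end{equation}
Take $a=0$ and let the first coordinate be $\xi=K*dB$. A chain of linear drift equations produces the coordinates $I^j\xi$, $j\le p$, among them $u=I^p\xi$. Since $j+l\ge1$, further chains fed by the products $I^{p-j}\xi\cdot I^{p-l}\xi$ produce a coordinate $v$ equal to the right side of \eqref{hidden}. The system is triangular.

The pair $(u_T,v_T)$ lies on a parabola and on no line. Absolute continuity on the affine hull is preserved by linear maps, so it fails for $y_T$.
\end{proof}

\section{The Brownian case}\label{sec4}

\begin{theorem}\label{main}
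Let $\al\in(0,1/2)$ be irrational, and let the $\si_i$ be real analytic and satisfy Hypothesis~\ref{hyp}. For every $a\in\R^d$ and $T>0$, the law of the It\^o solution $y_T$ is carried by $\ca_T$ and is absolutely continuous with respect to Lebesgue measure on $\ca_T$. In particular, $y_T$ has a density on $\R^d$ if and only if its covariance matrix is invertible.
\end{theorem}

Call \emph{observable} a quantity $G=f(y_1)$, where $f$ is a polynomial and $y$ solves some analytic system satisfying Hypothesis~\ref{hyp}, in any dimension. Write $G(\la,h)$ for its value when $dB$ is replaced by $\la\,dB+h\,dt$. The following two operations produce new observables.

First, $\la\partial_\la y$ solves the equation with drift $D\si_0(y)Y$ and noise coefficients $D\si_i(y)Y+\si_i(y)$. So $\la\partial_\la G(\la,0)=\tilde G(\la,0)$ for an observable $\tilde G$. Second, let $k$ be a polynomial in $t^\be$. Since $t^\be=\be K*1$ can be adjoined as a coordinate, $\partial_\theta G(\la,h+\theta k)|_{\theta=0}$ is an observable. Such $k$ are dense in $C([0,1];\R^n)$.

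\begin{lemma}\label{analytic}
For bounded $h$, the field $(\la,\theta)\mapsto G(\la,\theta h)$ is almost surely real analytic on $\R^2$.
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

Theorem~\ref{main} will follow from the next proposition, which holds for all $\al\in(0,1/2)$.

\begin{proposition}[Transfer of identities]\label{transfer}
An observable satisfies $G(1,0)=0$ almost surely if and only if $G(0,h)=0$ for all continuous $h$.
\end{proposition}

For $\al=0$, the observable $B_1^2-2\int_0^1B\,dB$ is a counterexample. We first show that the martingale $M=\sum_{i\ge1}\int_0^\cdot\si_i(y)\,dB^i$, extended by $0$ to negative times, is tangent to $\cv(y)$ to an order larger than one.

\begin{lemma}\label{tangent}
For $u,w\in(0,1]$, the increment $M_u-M_{u-w}$ is the sum of an element of $\cv(y_u)$ and a remainder $R$ with $\|R\|_q\lesssim w^{1+H}$.
\end{lemma}

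\begin{proof}
Write $X\in\cv_u(\ell)+O(\ell')$ if $X=\sum_\tau c_\tau V_\tau(y_u)+R$, with $\|c_\tau\|_q\lesssim\ell$ and $\|R\|_q\lesssim\ell'$. The finite set of trees and the constants must not depend on the times involved. For given trees and bounds, such $X$ form a convex set, which is closed in $L^2$ by weak compactness. These relations may therefore be integrated by means of Riemann sums.

We prove by induction, for $\ga$ increasing from $H$ to $\be$, that
\begin{equation}\label{Y}
y_v-y_u\in\cv_u(|v-u|^H)+O(|v-u|^\ga),\qquad u,v\in[0,1].
\end{equation}
This is trivial for $\ga=H$. Assume it for some $\ga\le\be$. Taylor's formula at an order larger than $\ga/H$ gives, for each tree,
\begin{equation}\label{V}
V_\tau(y_v)\in\cv_u(1)+O(|v-u|^\ga).
\end{equation}
Apply this to $\si_i(y_v)$ with a base time $r\le v$. Conditioning on $\cf_v$ makes the decomposition adapted, so it can be integrated against $dB^i_v$ over $[r,r']$. Then use \eqref{V} again to move the base time from $r$ to an arbitrary $u$. We get
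\begin{equation}\label{M}
M_{r'}-M_r\in\cv_u\big((r'-r)^{1/2}\big)+O\big((r'-r)^{1/2}(|r-u|+|r'-u|)^\ga\big),
\end{equation}
and this remains true for $r<0$.

If $\ga<\be$, decrease $\ga$ if necessary so that $\ga+H\le\be$. Let $u_1<u_2$, $w=u_2-u_1$ and $u\in\{u_1,u_2\}$. Since
\[
(K*dM)_t=\al\int_{-\infty}^t(t-r)^{-1-\al}(M_t-M_r)\,dr,
\]
the increment of $K*dM$ over $[u_1,u_2]$ is a combination, with bounded coefficients, of
\[
\int_{u_1-w}^{u_j}\frac{M_{u_j}-M_r}{(u_j-r)^{1+\al}}\,dr,\qquad
\frac{M_{u_2}-M_{u_1}}{w^{\al}},\qquad
\int_{-\infty}^{u_1-w}g(r)(M_{u_1}-M_r)\,dr,
\]
where $j=1,2$ and $g$ is deterministic with $|g(r)|\lesssim w(u_1-r)^{-2-\al}$. By \eqref{M} and $\ga+H<1$, each term lies in $\cv_u(w^H)+O(w^{\ga+H})$. The drift contributes $O(w^\be)$. So \eqref{Y} holds with exponent $\ga+H$.

After finitely many steps we reach $\ga=\be$. Then \eqref{M} is the claim, because $1/2+\be=1+H$.
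\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
{\it Step 1: From Brownian to smooth signals.} Let $G(1,0)=f(y_1)=0$ almost surely, and put $p(s)=Df(y_1)J(s)$. Fix $s<1$ and differentiate the identity along the $h_1,\dots,h_k$ of Lemma~\ref{window}. By that lemma, the terms containing $D^jf$ are $O(w^{kH+j\al})$. Divide by $w^{kH+\al}$ and let $w\to0$. As $\al>0$, only $j=1$ survives, and $p(s)\Theta_\eta(y_s)=0$. By Lemma~\ref{indep}, $p(s)$ annihilates $\cv(y_s)$ almost surely.

Let $\psi^w_u=(M_u-M_{u-w})/w$. Then $K*\psi^w=K^w*dM$, where $K^w=w^{-1}\int_0^wK(\cdot-r)\,dr$ tends to $K$ in $L^2(0,1)$. By Lemma~\ref{linear},
\[
\partial_\la G(1,0)=Df(y_1)Z_1[K*dM]=\lim_{w\to0}\int_0^1p(u)\psi_u^w\,du .
\]
By Lemma~\ref{tangent}, the integrand is $O(w^H(1-u)^{-\al})$ in $L^q$. Hence $\partial_\la G(1,0)=0$.

The same argument applies to the observables $(\la\partial_\la)^mG$ in turn. By Lemma~\ref{analytic}, $G(\la,0)=0$ almost surely for all $\la$. The Cameron--Martin theorem gives $G(\la,h)=0$ for $\la\ne0$, and we let $\la\to0$.

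\smallskip
\noindent{\it Step 2: The converse.} Set $G_m=\partial_\la^mG(0,0)$. We show by induction on $m$ that $G_m=0$ for every observable with $G(0,\cdot)\equiv0$. This is clear for $m=0$.

Let $m\ge1$ and let $k$ be a polynomial in $t^\be$. The observable $G'=\partial_\theta G(\la,h+\theta k)|_{\theta=0}$ also satisfies $G'(0,\cdot)\equiv0$. Since $D_kG(\la,0)=\la G'(\la,0)$, we get $D_kG_m=mG'_{m-1}=0$. Thus $G_m$ is almost surely a constant $c$.

Now $G_m-c$ is itself an observable, for the system driven by $B$ which is satisfied by $(\partial_\la^jy|_{\la=0})_{0\le j\le m}$. By Step 1 it vanishes when $B$ is replaced by $0$. In that case all components with $j\ge1$ are zero, and so is $G_m$. Hence $c=0$.

All the $G_m$ vanish, and Lemma~\ref{analytic} gives $G(1,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Proposition~\ref{transfer} to the affine functions which vanish on $\ca_1$, we find that $y_1\in\ca_1$ almost surely. Identify $\ca_1$ with $\R^r$. By Theorem~\ref{flat}, there are polynomials $k_1,\dots,k_r$ in $t^\be$ for which the observable
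\[
G=\det(D_{k_1}y_1,\dots,D_{k_r}y_1)
\]
satisfies $G(0,h)\neq0$ for some $h$. By Proposition~\ref{transfer}, $G$ is not almost surely zero. By Lemmas~\ref{analytic} and~\ref{gauss}(a), it is almost surely nonzero. Lemma~\ref{gauss}(b) ends the proof.
\end{proof}

\section{The driftless case and smoothness}\label{sec5}

In this section $\al\in(0,1/2)$ is arbitrary, and the $\si_i$ are smooth with bounded derivatives of all positive orders.

\begin{theorem}\label{smooth}
If $\cv(a)=\R^d$, then for every drift $\si_0$ and every $T>0$ the variable $y_T$ has a density in the Schwartz class.
\end{theorem}

\begin{corollary}\label{driftless}
If $\si_0=0$ and the $\si_i$ are real analytic, then $y_T\in a+\cv(a)$, and $y_T$ has a Schwartz density on that affine space.
\end{corollary}

Indeed, analyticity gives $\si_i(a+\cv(a))\subset\cv(a)$, and the theorem applies to the equation restricted to $a+\cv(a)$.

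Let $\vp$ be a unit row vector, $F=\vp y_1$ and $p(s)=\vp J(s)$. A family of events indexed by $\de\to0$ is called \emph{negligible} if its probability is $O(\de^N)$ for every $N$, uniformly in $\vp$. The theorem rests on two propositions. The first replaces Norris' lemma \cite{No}, and the second replaces the inverse Jacobian.

\begin{proposition}\label{norris}
For every tree $\tau$ there is an $m$ such that the event
\[
\{\|DF\|_{L^2(0,1)}\le\de^m,\ |p(s)V_\tau(y_s)|\ge\de\}
\]
is negligible, uniformly in $s\in[0,1/2]$.
\end{proposition}

\begin{proposition}[Unique continuation]\label{ucp}
Let $L=\log(1/\de)$ and $\ep=L^{-1/H}$. The event $\Omega_\de=\{\sup_{[0,6\ep]}|p|\le\de\}$ is negligible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{smooth}]
On a closed ball around $a$, finitely many $V_\tau$ span $\R^d$. Stop the integrands of \eqref{eq} at the exit time of this ball. The resulting process has increments bounded by $C\sqrt q\,|t-t'|^H$ in $L^q$, with $C$ independent of $q$. By chaining, the probability of exit before $6\ep$ is $O(\exp(-c\ep^{-2H}))$, which is negligible.

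Use Proposition~\ref{ucp} and the H\"older bound of Lemma~\ref{linear}. Outside a negligible event, $|p(s)|\ge\de/2$ at some point $s$ of a fixed grid of mesh $\de^C$ in $[0,6\ep]$. At that point $|p(s)V_\tau(y_s)|\ge\de^2$ for one of our trees. Proposition~\ref{norris} and a union bound show that $\{\|DF\|\le\de^m\}$ is negligible for some $m$. Hence the inverse determinant of the Malliavin matrix of $y_1$ has all moments \cite[Lemma 2.3.1]{Nu}, and $y_1$ has a Schwartz density \cite[Proposition 2.1.5]{Nu}.
\end{proof}

\subsection{A substitute for Norris' lemma}
We need a sublevel set estimate. Its proof is a standard Cauchy--Schwarz argument; compare \cite{CCW}.

\begin{lemma}\label{box}
Let $g$ be a smooth function of $(\xi_{l,j})\in[0,1]^{k\times N}$. Suppose that, on the whole cube,
\[
\partial_{1,j_1}\cdots\partial_{k,j_k}g=\1_{j_1=\dots=j_k}+O(\de).
\]
Then $\{\max_j|\partial_{k,j}g|\le\de\}$ has measure $O_N(\de^{c_kN})$, where $c_k>0$ depends only on $k$.
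\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{norris}]
By Lemma~\ref{indep} we may replace $p(s)V_\tau(y_s)$ by $X=p(s)\Theta_\eta(y_s)$. Fix an integer $N$. Constants may depend on $N$, but exponents will not. Set
\[
R=\de^{-3/\al},\qquad w=(\de^3R^{-k})^{1/\ka},\qquad Q=w^{kH+\al}R^{-k+(k-1)\al}.
\]
For $0\le j<N$, let $\eta_{l,j}(u)=\eta_l(R(u-j/N))$, and let $h_{l,j}$ be the corresponding direction in Lemma~\ref{window}. Its $L^2$ norm is at most $1$.

If $j_1=\dots=j_k$, the field associated with $(\eta_{1,j_1},\dots,\eta_{k,j_k})$ is $R^{-k+(k-1)\al}\Theta_\eta$. Otherwise every tree has an edge joining two supports at distance at least $1/(2N)$, and its integral is $O(R^{-k+(k-2)\al})$. By Lemma~\ref{window},
\[
\big\|Q^{-1}D_{h_{1,j_1}}\cdots D_{h_{k,j_k}}F-X\1_{j_1=\dots=j_k}\big\|_q\lesssim R^{-\al}+R^kw^\ka\lesssim\de^3 .
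\]
Up to a negligible event, our event is therefore contained in the following event $E$. For some number $X$ with $|X|\ge\de$, all these normalized derivatives are within $\de^2$ of $X\1_{j_1=\dots=j_k}$; moreover $\max_j|D_{h_{k,j}}F|\le\de^m$.

Let $\varrho=Q\de^3$ and $B^\xi=B+\varrho\sum\xi_{l,j}\int_0^\cdot h_{l,j}$, for $\xi\in[0,1]^{k\times N}$. The derivatives of $F$ of order $k+1$ in these directions, evaluated at $B^\xi$, have a supremum in $\xi$ with bounded moments. This follows from $F\in\mathbb D^\infty$, the Cameron--Martin theorem and Sobolev embedding. So, outside a negligible event, the normalized derivatives of order $k$ vary by $O(\de^2)$ over the cube.

If $B^\xi\in E$ for some $\xi$, then $g(\xi)=F(B^\xi)/(XQ\varrho^k)$ satisfies the hypothesis of Lemma~\ref{box}. Choose $m$ such that $\de^m\le\de^2Q\varrho^{k-1}$. Then $\max_j|\partial_{k,j}g(\xi)|\le\de$ whenever $B^\xi\in E$. By Cameron--Martin and Cauchy--Schwarz,
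\[
\bp(E)^2\lesssim\int\bp(B^\xi\in E)\,d\xi\lesssim\de^{c_kN}.
\]
Since $N$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Unique continuation}
We prove Proposition~\ref{ucp} by a Carleman estimate. For deterministic fractional equations, see for instance \cite{Ru}. Here the potential is a white noise, and the weight is random: its zeros are placed near the times where the noise is atypically large. These times are counted in the spirit of \cite{CLL}. Throughout, $\de$ is small.

\smallskip
\noindent{\it Step 1: A Cauchy transform.} If $f=K*\psi$, with $\psi$ complex valued and $\psi$, $p\psi$ integrable on $(0,1)$, set $\Lambda(f)=\int_0^1p\psi$. This is a linear map defined pathwise. For the deterministic $f$ used below, \eqref{duhamel} gives $\Lambda(f)=\vp Z_1[f\id]$. If $f$ is Lipschitz and $f(0)=0$, then
\begin{equation}\label{abel}
\psi(s)=c_\al\int_0^s(s-t)^{-\be}f'(t)\,dt,\qquad c_\al=\pi^{-1}\sin\pi\al .
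\end{equation}
The variable of $f$ is always called $t$. For $z\in\C\setminus[0,\infty)$, differentiating $((t-s)/(s-z))^\be$ in $s$ shows that $t^\be/(t-z)$ corresponds to $\psi(s)=\be(-z)^\be(s-z)^{-1-\be}$. Define
\[
\mathcal C(z)=\Lambda\Big(\frac{t^\be}{t-z}\Big)=\be(-z)^\be\int_0^1\frac{p(s)\,ds}{(s-z)^{1+\be}},\qquad
S(b)=\frac1\pi\int_0^\pi|\mathcal C(be^{\ii\theta})|\,d\theta .
\]
By symmetry, $S(b)$ is also the mean of $|\mathcal C|$ over the whole circle. Since $|s-be^{\ii\theta}|\gtrsim|s-b|+b|\theta|$,
\begin{equation}\label{Sbound}
S(b)\lesssim b^{-\al}\int_0^1|p(s)|\,|s-b|^{-\be}ds .
\end{equation}
In particular $(1-b)S(b)$ is bounded on $[\ep,1)$. The same estimate lets us exchange $\Lambda$ with means over circles. The mean of $v^{-j}t^\be/(t-v)$ over $|v|=b$ is $\1_{t>b}t^{-\al-j}$, so
\begin{equation}\label{fourier}
|\Lambda(\1_{t>b}t^{-\al-j})|\le b^{-j}S(b),\qquad j\ge0 .
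\end{equation}

For $I=[b',b]\subset(0,1)$, let $f_k(t)=\1_I(t)\sin(k\pi(t-b')/|I|)$ and $dY^k=dA\,Z[f_k\id]$. Restarting the linear equation at time $b$ gives
\begin{equation}\label{restart}
\Lambda(f_k)=\vp Z_1\Big[\1_{t>b}\int_I(t-u)^{-\al}dY^k_u\Big].
\end{equation}

\smallskip
\noindent{\it Step 2: Smallness near the origin.} We claim that for some $\vartheta>0$, on $\Omega_\de$ and outside a negligible event,
\begin{equation}\label{initial}
S(b)\le\de^\vartheta\qquad\text{for all }b\in[\ep,3\ep].
\end{equation}
Let $\nu(z)=\int_{6\ep}^1p(s)(s-z)^{-1-\be}ds$. The suprema of $|\nu|$ and $|\nu'|$ on $|z|\le5\ep$ are $O(\ep^{-3})$ in $L^q$. Take $b'\in[\ep,2\ep]$ and $|I|=w=\de^{1/2}$. By \eqref{abel} and an integration by parts, on $\Omega_\de$,
\[
\Lambda(f_1)=O(\de)-\be c_\al\int_If_1(t)\nu(t)\,dt .
\]
On the other hand, a Beta integral shows that the forcing in \eqref{restart} equals $K*\psi$, with
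\[
\psi_s=\1_{s>b}\frac{c_\al}{(s-b)^\be}\int_I\frac{(b-u)^\be}{s-u}\,dY_u^1,\qquad
\|\psi_s\|_q\lesssim\frac{w^{1+H}}{(s-b)^\be(s-b+w)} .
\]
Splitting \eqref{duhamel} at $6\ep$ gives $\|\1_{\Omega_\de}\Lambda(f_1)\|_q\lesssim\de+w^{1+H}\ep^{-2}$. As $\int f_1=2w/\pi$, comparison of the two expressions yields $\|\1_{\Omega_\de}\nu(b')\|_q\lesssim\de^{H/3}$.

Use a grid of mesh $\de$ and the bound on $\nu'$. On $\Omega_\de$, outside a negligible event, we get $|\nu|\le\de^{H/4}$ on $[\ep,2\ep]$. The two constants theorem in the disc $|z|<5\ep$ slit along $[\ep,2\ep]$ then bounds $|\nu|$ on $|z|\le3\ep$ by a fixed positive power of $\de$, again outside a negligible event. As in \eqref{Sbound}, the interval $[0,6\ep]$ contributes $O(\de/\ep)$ to $S(b)$. This proves \eqref{initial}.

\smallskip
\noindent{\it Step 3: A local inequality.} Write $(1-r)^{-\al}=\sum_jc_jr^j$, where $0<c_j\lesssim(1+j)^{\al-1}$. For $I=[b',b]$ put
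\[
N_I=b^{-\al}\sum_{k\ge1}k^{-3}\sum_{j\ge0}c_j\Big|\int_I(u/b)^j\,dY^k_u\Big| .
\]
This variable is $\cf_b$-measurable. Expand a smooth $\chi$ supported in $I$ in the $f_k$. Its coefficients are $O(k^{-3}|I|^3\|\chi'''\|_\infty)$, so the series converges in Lipschitz norm. By \eqref{restart} and \eqref{fourier}, almost surely and for all such $\chi$,
\begin{equation}\label{local}
|\Lambda(\chi)|\lesssim N_I\,b^\al S(b)\,|I|^3\|\chi'''\|_\infty .
\end{equation}

We now track the dependence on $q$. Let $2\le q\le c|I|^{-2H}$, and take $L^q$ norms conditionally on $\cf_{b'}$. Burkholder's inequality, whose constant is $O(\sqrt q)$, shows that $Z[f_k\id]$ has bounded norm on $I$. The integrals defining $N_I$ then have norm $O(\sqrt q\min(|I|,b/(1+j))^{1/2})$. Summing, with $\al<1/2$, we find that $N_I$ has norm $O(\sqrt q\,|I|^H)$. Call $I$ \emph{bad} if $N_I>|I|^{H/2}$. Choosing $q=c|I|^{-H}$ gives
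\[
\bp(I\text{ is bad}\mid\cf_{b'})\lesssim\exp(-c|I|^{-H}).
\]

We only use the family $\ci$ of intervals $[j2^{-k},(j+3)2^{-k}]\subset(0,1)$. Set
\[
m=\lceil(2/H)\log_2L\rceil,\qquad n_0=\lceil L^{1-H/2}\rceil .
\]
The event that some interval of length at most $2^{-m}$ is bad has probability $O(e^{-cL^2})$. Among $2n_0$ disjoint intervals, at least $n_0$ have length at most $1/n_0$. By successive conditioning, the probability that there are $2n_0$ disjoint bad intervals is at most
\[
\Big(\sum_{I\in\ci,\ |I|\le1/n_0}Ce^{-c|I|^{-H}}\Big)^{n_0}\le\exp(-c'n_0^{1+H}).
\]
This is negligible because $(1-H/2)(1+H)>1$.

Outside these two events, the greedy algorithm gives fewer than $2n_0$ points of $(0,1)$ which meet every bad interval. Add the points $e^{-j/n_0}$ lying in $[\ep/3,1]$, and call the resulting set $\ct$. Then $n_0\le|\ct|\lesssim mn_0$. Steps 4 and 5 are deterministic, on the event where $\ct$ exists and \eqref{initial} holds.

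\smallskip
\noindent{\it Step 4: The weight.} Define
\[
W(z)=\Big(1-\frac1z\Big)\prod_{r\in\ct}\prod_{k=0}^m\Big(1-\frac{re^{-\ii2^{-k}}}{z}\Big).
\]
This is a polynomial in $1/z$ of degree $O(m^2n_0)$. Since $m^3n_0=o(L)$,
\begin{equation}\label{Wsize}
|W(z)|\le e^{o(L)}\quad(|z|\ge\ep),\qquad |W(b)|\ge(1-b)e^{-o(L)}\quad(0<b<1).
\end{equation}
Let $\dd(u,v)=\min(1,|\log(u/v)|)$ and $\rho_\theta(u)=\sum_{r\in\ct}(\theta+2^{-m}+\dd(u,r))^{-1}$. For $b\in[\ep,1)$ and $\theta\in[0,\pi]$, we claim that
\begin{equation}\label{Wgrowth}
|W(be^{\ii\theta})|\ge|W(b)|\big(1+c\,\theta\rho_\theta(b)/m\big).
\end{equation}
Indeed, for $0\le\phi\le1$,
\[
|be^{\ii\theta}-re^{-\ii\phi}|^2-|b-re^{-\ii\phi}|^2=4br\sin(\theta/2)\sin(\phi+\theta/2)\ge c\,br\,\theta\phi .
\]
So no factor of $W$ decreases in modulus from $b$ to $be^{\ii\theta}$. If $\dd(b,r)<1$, choose $\phi=2^{-k}$ comparable to $2^{-m}+\dd(b,r)$. The modulus of that factor is multiplied by at least $1+c\theta/(\theta+\phi)$. The points with $\dd(b,r)<1$ contribute at least $cn_0$ to $\rho_\theta(b)$, and the others at most $Cmn_0$. This gives \eqref{Wgrowth}.

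\smallskip
\noindent{\it Step 5: The Carleman estimate.} The number $S^*=\sup_{\ep\le b<1}|W(b)|S(b)$ is finite by \eqref{Sbound}. Let $z=be^{\ii\theta}$, with $b\in[3\ep,1)$ and $\theta\in(0,\pi)$. For $r\in[\ep,2\ep]$, the residue theorem outside the circle $|v|=r$ gives
\[
\frac1{2\pi\ii}\oint_{|v|=r}\frac{W(v)\,dv}{(z-v)(t-v)}=\frac{W(z)-\1_{t>r}W(t)}{t-z}.
\]
Multiply by $t^\be$ and apply $\Lambda$. Then integrate against $\zeta'(r)\,dr$, where $\zeta$ increases smoothly from $0$ to $1$ on $[\ep,2\ep]$ and $|\zeta^{(j)}|\lesssim\ep^{-j}$. By \eqref{initial} and \eqref{Wsize},
\begin{equation}\label{commute}
|W(z)\mathcal C(z)|\le|\Lambda(f)|+\de^\vartheta e^{o(L)},\qquad f(t)=\zeta(t)\frac{t^\be W(t)}{t-z}.
\end{equation}

With a large constant $C_0$, define a scale function on $(0,1)$ by
\[
\frac1{\ell(u)}=C_0\Big(m\rho_0(u)+\frac1{\dd(u,1)}+\frac1{\theta+\dd(u,b)}\Big).
\]
Then $\ell\le1/n_0$, and $u\ell(u)$ is Lipschitz with constant at most $2/C_0$. Take a Whitney partition of unity $(\chi_I)$ on $(0,1)$ for this scale. Thus $\chi_I$ is supported in $I\in\ci$, the intervals have bounded overlap, $|\chi_I^{(j)}|\lesssim|I|^{-j}$, and $cu\ell(u)\le|I|\le u\ell(u)$ on $I$.

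None of these intervals is bad. Indeed, a bad one would contain a point $r\in\ct$, and its length would be at most $\ell(r)\le2^{-m}$. Hence $N_I\le n_0^{-H/4}\ell(u)^{H/4}$ for $u\in I$.

Let $b_I$ be the right endpoint of $I$. By the choice of $\ell$, the logarithmic derivative of $t^\be W(t)/(t-z)$ is $O(1/|I|)$ on the complex disc of radius $2|I|$ around $b_I$. Cauchy's estimates give
\[
|I|^3\|(\chi_If)'''\|_\infty\lesssim\frac{b_I^\be|W(b_I)|}{|b_I-z|}\lesssim\frac{b_I^{-\al}|W(b_I)|}{\theta+\dd(b_I,b)} .
\]
Since $f(1)=0$, the tails of $\sum_I\chi_If$ are uniformly Lipschitz, with supports shrinking to $\{1\}$. So $\Lambda(f)=\sum_I\Lambda(\chi_If)$ by \eqref{abel}. Only intervals with $b_I\ge\ep$ contribute, and \eqref{local} yields
\begin{align*}
|\Lambda(f)|&\lesssim S^*n_0^{-H/4}\int_{\ep/2}^1\frac{\ell(u)^{H/4-1}}{\theta+\dd(u,b)}\,\frac{du}u\\
&\lesssim S^*n_0^{-H/4}\Big(m(m+|\log\theta|)\rho_\theta(b)+\theta^{H/4-1}\Big).
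\end{align*}
For the second line, bound $\ell^{H/4-1}$ by a multiple of $m\rho_0(u)+\dd(u,1)^{H/4-1}+(\theta+\dd(u,b))^{H/4-1}$. Each term of $\rho_0$ is then integrated using $1/(XY)=(1/X+1/Y)/(X+Y)$ and the triangle inequality for $\dd$.

Multiply \eqref{commute} by $|W(b)/W(z)|\le1$. By \eqref{Wgrowth},
\[
\rho_\theta(b)\,|W(b)/W(z)|\lesssim\min\big(m/\theta,\ 2^m|\ct|\big).
\]
Since $\log|\ct|\lesssim m$, integration in $\theta$ gives
\[
|W(b)|S(b)\le Cm^4n_0^{-H/4}S^*+\de^\vartheta e^{o(L)} .
\]
By \eqref{initial} and \eqref{Wsize}, this also holds for $b\in[\ep,3\ep]$. As $m^4n_0^{-H/4}\to0$, we conclude that $S^*\le\de^\vartheta e^{o(L)}$.

\smallskip
\noindent{\it Step 6: Conclusion.} Take $b=1-\de^{\vartheta/2}$. On $\Omega_\de$, outside a negligible event, Step 5 together with \eqref{fourier} and \eqref{Wsize} gives
\[
|\Lambda(\1_{t>b}t^{-\al})|\le S(b)\le\de^{\vartheta/2}e^{o(L)}\le1/2 .
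\]
But \eqref{lin} shows that $\|\Lambda(\1_{t>b}t^{-\al})-\vp\|_q\lesssim(1-b)^H$. Since $|\vp|=1$, the event $\Omega_\de$ is negligible. This proves Proposition~\ref{ucp}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{window}]
For a nonempty $S\subset\{1,\dots,k\}$, let $Y^S=(\prod_{l\in S}D_{h_l})y$. It vanishes on $[0,s]$. Write $\Pi(S)$ for the set of partitions of $S$, $Y^\pi=(Y^P)_{P\in\pi}$, and $h_l=\bar h_le_{i_l}$. Differentiating \eqref{eq} gives $Y^S=Z[K*\psi^S+g^S]$, where
\begin{align*}
\psi^S_u&=\sum_{l\in S}\bar h_l(u)\sum_{\pi\in\Pi(S\setminus\{l\})}D^{|\pi|}\si_{i_l}(y_u)(Y_u^\pi),\\
g^S_t&=\sum_{\pi\in\Pi(S),\,|\pi|\ge2}\ \sum_{i=0}^n\int_s^tK(t-u)D^{|\pi|}\si_i(y_u)(Y^\pi_u)\,dx^i_u .
\end{align*}
Let $\omega_t=w^\al(w+t-s)^{-\al}\le1$. We claim that
\begin{equation}\label{YS}
\|Y^S_t\|_q\lesssim w^{|S|H}\omega_t,\qquad\|g^S_t\|_q\lesssim w^{|S|H+\ka}\omega_t .
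\end{equation}
Assume this for the proper subsets of $S$. Then $\psi^S$ is supported in $[s,s+w]$ and is $O(w^{(|S|-1)H-1/2})$ in $L^q$. So $\|(K*\psi^S)_t\|_q\lesssim w^{|S|H}\omega_t$. The integrands in $g^S$ are $O(w^{|S|H}\omega_u^2)$, and $\omega_u^2\le w^{\al+\ka}(w+u-s)^{-\al-\ka}$. Thus \eqref{weight} and $\ka\le H$ give the second bound in \eqref{YS}. The first follows from \eqref{lin} and \eqref{weight}. The same estimates show that $Y^S-K*\psi^S=O(w^{|S|H+\ka})$ on $[s,s+w]$.

Define $\bar\psi^S$ by the recursion for $\psi^S$, with $y_u$ replaced by $y_s$ and $Y^P$ by $K*\bar\psi^P$. Since $\|y_u-y_s\|_q\lesssim w^H$ on the window, induction gives
\[
\|\psi_u^S-\bar\psi^S_u\|_q\lesssim w^{(|S|-1)H-1/2+\ka}.
\]
Now take $S=\{1,\dots,k\}$. Unfolding the recursion produces each rooted tree on $S$ exactly once. By scaling, $\int\bar\psi^S_u\,du=w^{kH+\al}\Theta_\eta(y_s)$. Moreover, for $t>s$,
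\[
\frac1w\int_s^{s+w}|K(t-u)-K(t-s)|\,du\lesssim(t-s)^{-\al}\min\Big(1,\frac w{t-s}\Big)\le w^\ka(t-s)^{-\al-\ka}.
\]
Altogether,
\[
\big\|(K*\psi^S)_t+g^S_t-w^{kH+\al}K(t-s)\Theta_\eta(y_s)\big\|_q\lesssim w^{kH+\al+\ka}(t-s)^{-\al-\ka}.
\]
Apply \eqref{lin} and \eqref{weight} once more, noting that $\al+\ka<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{analytic}]
Fix $R>0$. Choose smooth compactly supported maps $\tilde\si_i:\C^d\to\C^d$ which are holomorphic extensions of the $\si_i$ on a complex neighborhood $O$ of the closed real ball of radius $R$. Let $\tilde y(t,\la,\theta)$ solve the equation with these coefficients and with complex $\la,\theta$. It is smooth in the real and imaginary parts of the parameters, with jointly continuous derivatives.

For fixed parameters, $\partial_{\bar\la}\tilde y$ and $\partial_{\bar\theta}\tilde y$ solve a homogeneous linear equation until $\tilde y$ leaves $O$. They therefore vanish up to that time. Almost surely, this holds for a countable dense set of parameters at once.

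Fix a compact square of real parameters, and consider the event that $|y|<R$ for all times and all parameters in the square. On this event $\tilde y=y$ on the square, by local uniqueness. By continuity, $\tilde y$ stays in $O$ for parameters in a random complex neighborhood of the square, and so it is holomorphic there. These events increase to an event of probability one as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{box}]
For $k=1$ the set is empty when $\de$ is small. Let $k\ge2$, fix the row $\xi_k$, and let $E\subset([0,1]^N)^{k-1}$ be the corresponding section of the set. Apply Cauchy--Schwarz $k-1$ times. Then $|E|^{2^{k-1}}$ is at most the measure of the families $(\xi_l,\xi_l')_{l<k}$ for which all the $2^{k-1}$ points obtained by choosing $\xi_l$ or $\xi_l'$ in each row lie in $E$.

For such a family, the alternating sum of $\partial_{k,j}g$ over these points is $O(\de)$. By the hypothesis it also equals $\prod_{l<k}(\xi'_{l,j}-\xi_{l,j})+O(\de)$. So for each $j$ there is an $l$ with $|\xi'_{l,j}-\xi_{l,j}|\lesssim\de^{1/(k-1)}$. These $N$ conditions involve disjoint sets of variables, whence $|E|^{2^{k-1}}\lesssim\de^{N/(k-1)}$.
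\end{proof}

\end{document}
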